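\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\bA{{\mathbf A}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\O{{\mathcal O}}
\def\w{\omega}
\def\Ql{{\Q_\ell}}
\def\Zl{{\Z_\ell}}
\def\Fpbar{{\overline{\mathbb F}_p}}
\def\Pbar{{\overline{P}}}
\def\Gm{{\mathbb{G}_m}}
\def\ab{\mathrm{ab}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Imag{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}

\begin{document}

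\title{On the Malcev Completions of Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

This note answers two questions about the Malcev completion of the fundamental
group of a smooth projective variety. The $\ell$-adic Malcev completion is built
from the \'etale fundamental group. It is therefore unchanged when a complex
variety is conjugated by an automorphism of $\C$, and it makes sense in
characteristic $p\neq\ell$. Over $\C$, topology provides it with a rational form,
and so with a real form. Is the real form also unchanged by conjugation? Does a
rational form exist in characteristic $p$?

The corresponding questions about cohomology rings were answered by Charles
\cite{charles}, who settled problems of Grothendieck and Reed, and by Hu and
Zhang \cite{hu-zhang}. Their varieties have abelian or trivial fundamental
groups, so the questions above were left open. We show that both have negative
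answers, even for surfaces and even modulo the third term of the lower central
series.

For a variety $X$ over a field $K$ and an embedding $\iota : K\to\C$, denote the
corresponding complex variety by $X_\iota$.

\begin{bigtheorem}
\label{thm:conjugate}
For every totally real number field $K$, there is a smooth, projective,
geometrically connected surface $X$ over $K$ such that
\begin{enumerate}
\item for each $\iota : K\to\C$, the group $\pi_1(X_\iota(\C))$ is torsion free
and nilpotent of class $2$,
\item the real Malcev completions of these $[K:\Q]$ groups are pairwise
non-isomorphic,
\item no two of these groups are quasi-isometric.
\end{enumerate}
\end{bigtheorem}

These groups are residually finite and have isomorphic profinite completions.
Nevertheless, the large scale geometry of the universal covering of $X_\iota(\C)$
determines $\iota$. In particular, every automorphism of $\C$ that moves a totally
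real algebraic number changes the real Malcev completion of some surface.

For a connected variety $X$ over an algebraically closed field, denote the maximal
pro-$\ell$ quotient of its \'etale fundamental group by $\pi_1^\ell(X)$.

\begin{bigtheorem}
\label{thm:char_p}
For every prime $p$, there is a smooth, connected, projective surface $X$ over
$\Fpbar$ such that, for every prime $\ell\neq p$, the Lie algebra of the maximal
class $2$ quotient of $\pi_1^\ell(X)$ has no $\Q$-form. The group $\pi_1^\ell(X)$
is not the pro-$\ell$ completion of any finitely generated group.
\end{bigtheorem}

In characteristic zero, $\pi_1^\ell$ of a smooth proper variety is the pro-$\ell$
completion of a finitely presented group. Since specialization induces an
isomorphism on $\pi_1^\ell$ \cite[Exp.~X, 3.9]{sga1}, we obtain an obstruction to
lifting which depends only on one nilpotent pro-$\ell$ group.

\begin{bigcorollary}
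Let $X$ be as in Theorem~\ref{thm:char_p} and let $Y$ be a smooth, connected,
proper variety over $\Fpbar$. If the maximal class $2$ quotients of
$\pi_1^\ell(X)$ and $\pi_1^\ell(Y)$ are isomorphic for one prime $\ell\neq p$, then
$Y$ has no smooth proper lift to characteristic zero.
\end{bigcorollary}

Both theorems come from one construction. Given a polarized abelian variety $B$
and finitely many of its endomorphisms, we build a surface whose commutator map
determines $H_1(B)$, the action of the endomorphisms on it, and the polarization
up to a scalar. For Theorem~\ref{thm:conjugate}, $B$ has complex multiplication,
and a certain quadratic form on $H_1(B;\R)$ is definite at exactly one real place
of $K$. For Theorem~\ref{thm:char_p}, $B$ is a supersingular elliptic curve. The
origins of these ideas are discussed in Section~\ref{sec:earlier}.

\section{Commutator Pairs}

\subsection{The pair of a group}

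Throughout, $E$ is a field of characteristic zero. A {\em pair} $(H,\Omega)$ over
$E$ consists of a finite dimensional vector space $H$ and a subspace
$\Omega\subseteq\Lambda^2H^\ast$ of alternating forms. Isomorphisms, direct sums
and extension of scalars are defined in the obvious way. The {\em radical} of a set
of forms is the intersection of their kernels. A pair is {\em non-degenerate} if the
radical of $\Omega$ is zero.

Denote the lower central series of a finitely generated group $\Gamma$ by
$\Gamma=\Gamma_1\supseteq\Gamma_2\supseteq\cdots$. Set $H=\Gamma^\ab\otimes E$.
The commutator induces a surjection
$$
\Lambda^2H\to(\Gamma_2/\Gamma_3)\otimes E.
$$
Let $\Omega$ be the image of its transpose. We call $(H,\Omega)$ the {\em pair of
$\Gamma$} over $E$. The pair of a product is the direct sum of the pairs of the
factors. The pair of a topologically finitely generated pro-$\ell$ group is defined
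over $\Ql$ in the same way, using closed subgroups and tensor products over $\Zl$.

The Malcev Lie algebra of $\Gamma/\Gamma_3$ over $E$ is $H\oplus\Omega^\ast$, where
$\Omega^\ast$ is central and $[x,y](\w)=\w(x,y)$ for $x,y\in H$. This Lie algebra and
the pair determine each other. The same is true of their $\Q$-forms, and in the
pro-$\ell$ case. Since pro-$\ell$ completion is exact on finitely generated
nilpotent groups, the pair of the pro-$\ell$ completion of $\Gamma$ is obtained from
the pair of $\Gamma$ over $\Q$ by extension of scalars.

A theorem of Pansu \cite{pansu:growth,pansu:metrics} says that if two finitely
generated nilpotent groups are quasi-isometric, then their real Malcev Lie algebras
have isomorphic associated graded Lie algebras for the lower central series. In
particular, their pairs over $\R$ are isomorphic.

The pair of a fundamental group is computed by the cup product. We recall the
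standard argument.

\begin{lemma}
\label{lem:cup}
Suppose either that $Y$ is a connected complex variety and $G=\pi_1(Y(\C))$, or that
$Y$ is a connected variety over an algebraically closed field of characteristic
$\neq\ell$, that $G=\pi_1^\ell(Y)$ and $E=\Ql$. The pair of $G$ is given by
$$
H=H^1(Y,E)^\ast,\qquad
\Omega=\ker\big\{\Lambda^2H^1(Y,E)\to H^2(Y,E)\big\}.
$$
\end{lemma}

\begin{proof}
Let $M$ be $E$ in the first case and $\Z/\ell^n$ in the second. The map
$H^j(G,M)\to H^j(Y,M)$ is bijective when $j=1$ and injective when $j=2$. In the second
case this uses the fact that the kernel of $\pi_1(Y)\to G$ has no non-trivial finite
$\ell$-group as a quotient. The five term sequence of $G\to G^\ab$ therefore gives an
exact sequence
$$
0\to\Hom(G_2/G_3,M)\to H^2(G^\ab,M)\to H^2(Y,M).
$$
In the second case, take the inverse limit over $n$, which is left exact, and tensor
with $\Ql$. In both cases the middle term becomes $\Lambda^2H^\ast$. The first map is,
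up to sign, the transpose of the commutator, and the second is the cup product.
\end{proof}

\subsection{Model pairs}
\label{sec:model}

Suppose that $U$ is a vector space of dimension $2b>0$ over $E$, that $\lambda$ is a
symplectic form on $U$, and that $\xi_1,\dots,\xi_s$ are endomorphisms of $U$, where
$s\ge1$. Set
$$
r=s+3,\qquad V=U\oplus U,\qquad v=\dim V=4b.
$$
Define surjections $f_1,\dots,f_r : V\to U$ by
\begin{equation}
\label{eqn:f}
\begin{gathered}
f_1(x,y)=x,\qquad f_2(x,y)=y,\qquad f_3(x,y)=x+y,\\
f_{3+j}(x,y)=x+\xi_jy\qquad(1\le j\le s).
\end{gathered}
\end{equation}
The kernel of the form $q_i:=f_i^\ast\lambda$ is $\ker f_i$.

For $0\le i\le r$, choose a symplectic space $(W_i,\eta_i)$ of dimension
$w_i=(i+1)(v+2)$. Set
$$
H=V\oplus W_0\oplus\dots\oplus W_r,\qquad
T=\{(t_0,\dots,t_r)\in E^{r+1} : t_0+\dots+t_r=0\}.
$$
For $t\in T$, let $\w_t$ be the orthogonal direct sum
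\begin{equation}
\label{eqn:omega}
\w_t=(t_1q_1+\dots+t_rq_r)\oplus t_0\eta_0\oplus\dots\oplus t_r\eta_r.
\end{equation}
The map $t\mapsto\w_t$ is injective. Denote its image by $\Omega$. We call
$(H,\Omega)$ the {\em model pair} of $(U,\lambda,\xi_1,\dots,\xi_s)$. It is
non-degenerate, as $q_1-q_2$ is symplectic and no $t_i$ vanishes identically on $T$.

Regard $U$ as the subspace $U\oplus0$ of $H$. The next result says that it can be
recovered from the pair, along with its additional structure. We need to allow
semilinear maps. If $\alpha\in\Aut E$ and $g : H\to H'$ is an $\alpha$-semilinear
bijection, then $g$ carries a form $\w$ on $H$ to the form $g_\ast\w$ defined by
$(g_\ast\w)(gx,gy)=\alpha(\w(x,y))$.

\begin{proposition}
\label{prop:rigidity}
Let $(H,\Omega)$ and $(H',\Omega')$ be the model pairs of $(U,\lambda,\xi_j)$ and
$(U',\lambda',\xi_j')$, with the same $b$ and $s$. If $g : H\to H'$ is a semilinear
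bijection satisfying $g_\ast\Omega=\Omega'$, then $g$ restricts to a bijection
$u : U\to U'$ such that $u_\ast\lambda$ is a non-zero multiple of $\lambda'$ and
$u\xi_j=\xi'_ju$ for all $j$.
\end{proposition}

\begin{proof}
Identify $\Omega$ with $T$ and denote the hyperplane $t_i=0$ by $\Pi_i$. We will
characterize, in turn, the $\Pi_i$, the $W_i$, $V$, and the lines $Eq_i$, in terms
that are preserved by $g$.

For a subspace $\Pi$ of $\Omega$, let $\rk\Pi$ be the largest rank of a form in $\Pi$.
It is attained on a Zariski dense open subset of $\Pi$. Suppose that $\Pi$ is a
hyperplane. If it is not one of the $\Pi_i$, no coordinate vanishes identically on it.
If it is $\Pi_i$, only $t_i$ does. The summand $V$ contributes between $0$ and $v$ to
the difference $\rk\Omega-\rk\Pi$. So (\ref{eqn:omega}) implies that
$$
\rk\Omega-\rk\Pi\in
\begin{cases}
[w_i,w_i+v]&\text{if }\Pi=\Pi_i,\cr
[0,v]&\text{if $\Pi$ is none of the $\Pi_i$.}
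\end{cases}
$$
These $r+2$ intervals are disjoint. It follows that $g_\ast\Pi_i=\Pi_i'$ for all $i$.

The radical of $\Pi_i$ is $W_i$. Indeed, by (\ref{eqn:omega}), it suffices to check that
the restrictions to $V$ of the forms in $\Pi_i$ have zero radical. These restrictions
include $q_1-q_2$ when $i=0$, and they include every $q_j$ with $j\neq i$ when $i>0$.
Any two of $q_1,q_2,q_3$ have zero radical, which proves the claim. Since $V$ is the set
of vectors that are orthogonal to $W_0\oplus\dots\oplus W_r$ under every form in
$\Omega$, we have $gV=V'$.

Suppose that $1\le j\le r$. The intersection of the $\Pi_i$ with $i\neq0,j$ is a line
whose restriction to $V$ is $Eq_j$. So $g$ carries $Eq_j$ to $Eq_j'$, and therefore
$\ker f_j$ to $\ker f_j'$. The cases $j=1,2$ show that $g(x,y)=(ux,u_2y)$ on $V$ for
two bijections $u,u_2 : U\to U'$. The case $j=3$ gives $u_2=u$. Since $\ker f_{3+j}$
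consists of the vectors $(-\xi_jy,y)$, the remaining cases give $u\xi_j=\xi_j'u$.
Finally, $\lambda$ is the restriction of $q_1$ to $U$.
\end{proof}

\section{Torus Bundles and their Linear Sections}

\subsection{Varieties with small boundary}

Say that a smooth, geometrically connected variety $P$ over a field $k$ has {\em small
boundary} if $\dim P\ge3$ and $P$ is a dense open subset of a projective $k$-variety
$\Pbar$ in which its complement has codimension $\ge3$. If $k/k_0$ is finite and
separable, then the Weil restriction $\Res_{k/k_0}P$ also has small boundary. This is
because, over an algebraic closure, $\Res_{k/k_0}\Pbar$ is the product of the
conjugates of $\Pbar$.

We use the Lefschetz theorem of Goresky and MacPherson \cite[Part~II, \S1.2]{gm} in the
following form: if $P$ is a smooth, connected, locally closed subvariety of $\P^N(\C)$ of
dimension $n$, and if $\Lambda$ is a generic linear subspace of codimension $c$, then
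$(P,P\cap\Lambda)$ is $(n-c)$-connected.

\begin{proposition}
\label{prop:lefschetz}
If $k$ is infinite and $P$ has small boundary, then $P$ contains a smooth, projective,
geometrically connected surface $X$ over $k$ such that
\begin{enumerate}
\item for every $\iota : k\to\C$, the map $\pi_1(X_\iota(\C))\to\pi_1(P_\iota(\C))$ is
an isomorphism,
\item if $k$ is algebraically closed and $\ell$ is invertible in $k$, the groups
$\pi_1^\ell(X)$ and $\pi_1^\ell(P)$ have isomorphic pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $\Pbar$ in $\P^N$ and set $n=\dim P$ and $c=n-2$. The linear subspaces of
codimension $c$ that miss $\Pbar-P$ and are transverse to $P$ form an open subset $S$
of a Grassmannian. It is non-empty by Bertini's theorem, as $\dim(\Pbar-P)<c$. Since $k$
is infinite, there is a point $\Lambda\in S(k)$. Then $X:=P\cap\Lambda=\Pbar\cap\Lambda$
is a smooth projective surface.

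Fix $\iota$. The sections of $P_\iota$ by the members of $S_\iota(\C)$ form a smooth
proper family over a connected base, which is a locally trivial fibration. So the
assertion that the inclusion into $P_\iota(\C)$ is bijective on $\pi_0$ and $\pi_1$
holds for all members if it holds for one. It holds for a generic member by the theorem
of Goresky and MacPherson. This proves (1).

Now extend scalars to an algebraic closure of $k$. Let $j : P\to\Pbar$ be the inclusion
and set $\mathcal{K}=Rj_\ast\Ql$. Since $Rj_\ast$ is left exact for the perverse
$t$-structure, $\mathcal{K}[n]$ lies in ${}^pD^{\ge0}$. Artin's vanishing theorem
\cite[4.1.2]{bbd} implies that $H^m_c(Y,\mathcal{K})=0$ for all affine open subsets $Y$
of $\Pbar$ and all $m<n$. The variety $\Pbar-\Lambda$ is covered by $c$ affine open
subsets, whose intersections are also affine. The Mayer--Vietoris spectral sequence gives
$$
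H^m_c(\Pbar-\Lambda,\mathcal{K})=0\quad\text{when }m<n-(c-1)=3.
$$
As $\mathcal{K}|_X=\Ql$, there is an exact sequence
$$
H^m_c(\Pbar-\Lambda,\mathcal{K})\to H^m(P,\Ql)\to H^m(X,\Ql)\to
H^{m+1}_c(\Pbar-\Lambda,\mathcal{K}).
$$
So restriction to $X$ is bijective in degrees $0$ and $1$ and injective in degree $2$.
Thus $X$ is geometrically connected, and (2) follows from Lemma~\ref{lem:cup}.
\end{proof}

\subsection{The construction}

Suppose that $B$ is an abelian variety of dimension $b>0$ over $k$, that $\cL$ is a very
ample line bundle on $B$, and that $\xi_1,\dots,\xi_s\in\End_kB$, where $s\ge1$. Set
$r=s+3$ and $A=B\times B$. The formulas (\ref{eqn:f}) define homomorphisms
$f_i : A\to B$. The line bundles
$$
\cN_0=\cL\boxtimes\cL,\qquad\cN_i=\cN_0\otimes f_i^\ast\cL\quad(1\le i\le r)
$$
on $A$ are very ample, since $f_i^\ast\cL$ is globally generated.

For $0\le i\le r$, choose an abelian variety $A_i$ over $k$ of dimension $(i+1)(2b+1)$,
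such as a power of an elliptic curve, and a very ample line bundle $\cR_i$ on it. Set
$$
\bA=A\times A_0\times\dots\times A_r.
$$
Let $\cM_i$ be the pullback to $\bA$ of the very ample bundle $\cN_i\boxtimes\cR_i$ on
$A\times A_i$. Let $\widetilde{P}$ be the bundle of lines in
$\cM_0^{-1}\oplus\dots\oplus\cM_r^{-1}$. Define
$$
P=P(B,\cL,\xi_1,\dots,\xi_s)\subset\widetilde{P}
$$
to be the open subset where all $r+1$ components are non-zero. It is a principal bundle
over $\bA$ under the torus $\Gm^{r+1}/\Gm$.

The factors $A_i$ play two roles. Their homology groups are the spaces $W_i$ of
Section~\ref{sec:model}, and they allow the boundary of $P$ to be contracted.

\begin{lemma}
\label{lem:small}
The variety $P$ has small boundary.
\end{lemma}

\begin{proof}
Let $A\times A_i\hookrightarrow\P(Z_i)$ be the embedding given by
$\cN_i\boxtimes\cR_i$, where $\P$ denotes the space of lines. Then $\cM_i^{-1}$ is a
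sub-bundle of the trivial bundle with fiber $Z_i$. These inclusions define a morphism
$$
\phi : \widetilde{P}\to\P(Z_0\oplus\dots\oplus Z_r).
$$
Let $O$ be the open subset of the target where all components are non-zero, so that
$\phi^{-1}(O)=P$. It is a principal $\Gm^{r+1}/\Gm$-bundle over $\prod\P(Z_i)$, and $P$
is its restriction along the closed immersion $\bA\to\prod\P(Z_i)$. So $\phi$ identifies
$P$ with a dense open subset of $\Pbar:=\phi(\widetilde{P})$.

The complement of $P$ in $\Pbar$ is the union of the images of the divisors
$D_i\subset\widetilde{P}$ on which the $i$th component vanishes. None of the $\cM_j$
with $j\neq i$ involves $A_i$. Thus $D_i$ is a product $A_i\times D_i'$, and
$\phi|_{D_i}$ factors through $D_i'$. Consequently $\phi(D_i)$ has codimension at least
$1+\dim A_i\ge3$.
\end{proof}

In the next statement, $H_1$ is the dual of $H^1$ with coefficients in $E$. In the
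$\ell$-adic case we fix an isomorphism $\Ql(1)\cong\Ql$. The first Chern class of a line
bundle on an abelian variety is then an alternating form on $H_1$, which is symplectic
when the bundle is ample.

\begin{lemma}
\label{lem:realization}
Suppose that $k=\C$ and $G=\pi_1(P(\C))$, or that $k$ is algebraically closed of
characteristic $\neq\ell$ and $G=\pi_1^\ell(P)$. The pair of $G$ is the model pair of
$(H_1(B),c_1(\cL),\xi_1,\dots,\xi_s)$. In the first case, $G$ is torsion free and
nilpotent of class $2$.
\end{lemma}

\begin{proof}
Set $U=H_1(B)$, $\lambda=c_1(\cL)$, $W_i=H_1(A_i)$ and $\eta_i=c_1(\cR_i)$. These have the
dimensions required in Section~\ref{sec:model}, and $H_1(\bA)=H$. If $t\in T$, the
contributions of $\cN_0$ to $\sum t_ic_1(\cM_i)$ cancel, so that this sum is the form
$\w_t$ of (\ref{eqn:omega}).

Identify $H^1$ of the torus $\Gm^{r+1}/\Gm$ with $T$. The Leray spectral sequence of
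$P\to\bA$ gives an exact sequence
$$
0\to H^1(\bA)\to H^1(P)\to T\to H^2(\bA)\to H^2(P),
$$
in which $t\in T$ goes to $\pm\sum t_ic_1(\cM_i)=\pm\w_t$. This map is injective, so
$H^1(P)=H^\ast$. Since $H^2(\bA)=\Lambda^2H^\ast$, the kernel of the cup product on
$H^1(P)$ is $\Omega$. The first assertion now follows from Lemma~\ref{lem:cup}.

When $k=\C$, the homotopy sequence of the principal bundle exhibits $G$ as a central
extension of $H_1(\bA(\C);\Z)$ by $\Z^r$. It is not abelian, as $\Omega\neq0$.
\end{proof}

\section{Proofs of the Main Results}

\subsection{An abelian variety that marks one real place}

Let $K$ be a totally real number field. Choose a totally positive algebraic integer
$\theta$ that generates $K$. Set $F=K(z)$, where $z^2=-\theta$. This is a CM field
generated over $\Q$ by $z$. Denote the minimal polynomial of $z$ by $\mu$, and fix an
embedding of $F$ into $\overline{\Q}\subset\C$.

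For each CM type $\Phi$ of $F$, there is a polarized abelian variety $B_\Phi$ over
$\overline{\Q}$ with an action of $\O_F$ such that $F$ acts on $\Lie B_\Phi$ through the
embeddings in $\Phi$, and such that the Rosati involution induces complex conjugation on
$F$ \cite[\S6, \S12]{shimura-taniyama}. Choose CM types $\Phi$ and $\Phi'$ whose only
common element is the fixed embedding. Set $B=B_\Phi\times B_{\Phi'}$. Let $\xi$ be the
action of $z$ on $B$, and let $\cL$ be a very ample line bundle representing a multiple of
the product polarization. Choose a number field $L\supseteq F$ over which $B$, $\xi$ and
$\cL$ are defined.

The Rosati involution takes $\xi$ to $-\xi$, and the characteristic polynomial of $\xi$ on
the $L$-vector space $\Lie B$ is
\begin{equation}
\label{eqn:char_poly}
\mu(x)\,\frac{x-z}{x+z}.
\end{equation}
Set $P=P(B,\cL,\xi)$, a variety over $L$. For $\tau : L\to\C$, denote the pair of
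$\pi_1(P_\tau(\C))$ over $\R$ by $(H_\tau,\Omega_\tau)$.

\begin{proposition}
\label{prop:place}
The pairs $(H_\tau,\Omega_\tau)$ and $(H_{\tau'},\Omega_{\tau'})$ are isomorphic if and
only if $\tau$ and $\tau'$ agree on $K$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:realization}, $(H_\tau,\Omega_\tau)$ is the model pair of
$(U_\tau,\lambda_\tau,\xi)$, where
$$
U_\tau=H_1(B_\tau(\C);\R)=\Lie B_\tau
$$
and $\lambda_\tau=c_1(\cL_\tau)$. Up to a universal sign, $\lambda_\tau$ is the imaginary
part of a positive definite hermitian form $h$ on $U_\tau$. The condition on the Rosati
involution is an identity between homomorphisms of abelian varieties, so it holds on
$B_\tau$. It says that $\xi$ is skew for $\lambda_\tau$. As $\xi$ is $\C$-linear, it is
skew hermitian. Thus $U_\tau$ has an orthonormal basis $e_1,\dots,e_b$ with
$\xi e_m=\sqrt{-1}\,a_me_m$ and $a_m\in\R$. Applying $\tau$ to (\ref{eqn:char_poly}) shows
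that the eigenvalues are the roots of $\mu$, each once, except that $\tau(z)$ occurs twice
and $-\tau(z)$ does not occur.

Consider the real quadratic form $Q_\tau(x)=\lambda_\tau(\xi x,x)$. Again up to a universal
sign,
$$
Q_\tau\Big(\sum c_me_m\Big)=\sum a_m|c_m|^2.
$$
The eigenvalues of $-\xi^2$ are the conjugates $\theta'$ of $\theta$. The
$\theta'$-eigenspace is spanned over $\C$ by two of the $e_m$. The two corresponding numbers
$a_m=\pm\sqrt{\theta'}$ are equal if $\theta'=\tau(\theta)$ and opposite otherwise. Therefore
$\tau(\theta)$ is the unique eigenvalue of $-\xi^2$ on whose eigenspace $Q_\tau$ is definite.

If the two pairs are isomorphic, Proposition~\ref{prop:rigidity} gives an $\R$-linear
isomorphism $U_\tau\to U_{\tau'}$ that commutes with $\xi$ and carries $Q_\tau$ to a non-zero
multiple of $Q_{\tau'}$. It follows that $\tau(\theta)=\tau'(\theta)$.

Conversely, suppose that $\tau(\theta)=\tau'(\theta)$. Then $\tau'(z)=\epsilon\tau(z)$ with
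$\epsilon=\pm1$, and the eigenvalues of $\xi$ on $U_{\tau'}$ are $\epsilon$ times its
eigenvalues on $U_\tau$. Match the two orthonormal bases accordingly. Extend the matching
$\C$-linearly if $\epsilon=1$ and antilinearly if $\epsilon=-1$. The resulting map
$u : U_\tau\to U_{\tau'}$ commutes with $\xi$ and satisfies
$u_\ast\lambda_\tau=\epsilon\lambda_{\tau'}$. For each $i$, choose a linear isomorphism
$W_i\to W_i'$ that carries $\eta_i$ to $\epsilon\eta_i'$. Together with $u\oplus u$, these
maps carry each $\w_t$ to $\epsilon\w_t'$, and so define an isomorphism of pairs.
\end{proof}

\subsection{Conjugate surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:conjugate}]
By Lemma~\ref{lem:small}, the $K$-variety $\Res_{L/K}P$ has small boundary. Let $X$ be a
surface in it as in Proposition~\ref{prop:lefschetz}. For each $\iota : K\to\C$,
$$
\pi_1(X_\iota(\C))\cong\prod_{\tau|_K=\iota}\pi_1(P_\tau(\C)).
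$$
This is torsion free and nilpotent of class $2$ by Lemma~\ref{lem:realization}.

By Proposition~\ref{prop:place}, its pair over $\R$ is the direct sum of $[L:K]$ copies of
$(H_\tau,\Omega_\tau)$, where $\tau$ is any extension of $\iota$. Suppose that the pairs
attached to $\iota$ and $\iota'$ are isomorphic. Model pairs are non-degenerate, so
Proposition~\ref{prop:cancel} implies that
$(H_\tau,\Omega_\tau)\cong(H_{\tau'},\Omega_{\tau'})$, where $\tau'$ extends $\iota'$.
Proposition~\ref{prop:place} then gives $\iota=\iota'$. The pair is determined by the real
Malcev completion and, by Pansu's theorem, by the quasi-isometry type. Assertions (2) and (3)
follow.
\end{proof}

\subsection{Positive characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:char_p}]
Let $B$ be a supersingular elliptic curve over $\Fpbar$. Then $D=\End B\otimes\Q$ is a
division algebra of dimension $4$ over $\Q$. Choose $\xi_1,\xi_2\in\End B$ that generate it,
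and a very ample line bundle $\cL$. Let $X$ be a surface in $P(B,\cL,\xi_1,\xi_2)$ as in
Proposition~\ref{prop:lefschetz}. It does not depend on $\ell$. For each $\ell\neq p$, the
pair $(H,\Omega)$ of $\pi_1^\ell(X)$ is the model pair of $(U,\lambda,\xi_1,\xi_2)$, where
$U=H^1(B,\Ql)^\ast$ has dimension $2$.

Suppose that $(H,\Omega)=(H_0,\Omega_0)\otimes\Ql$ for a pair $(H_0,\Omega_0)$ over $\Q$. Let
$E$ be an algebraic closure of $\Ql$. The group $\Aut E$ of all field automorphisms acts
semilinearly on $H\otimes_\Ql E=H_0\otimes_\Q E$ and preserves $\Omega\otimes_\Ql E$. By
Proposition~\ref{prop:rigidity}, it preserves $U\otimes_\Ql E$ and commutes there with
$\xi_1$ and $\xi_2$.

The fixed field of $\Aut E$ is $\Q$. The reduced row echelon basis of $U\otimes_\Ql E$, with
respect to a basis of $H_0$, is fixed by $\Aut E$ and so lies in $H_0$. The fixed vectors in
$U\otimes_\Ql E$ therefore form a $\Q$-vector space $U_0$ of dimension $2$. It is stable under
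$\xi_1$ and $\xi_2$, and is thus a $D$-module. This is impossible, as the dimension over $\Q$
of every $D$-module is divisible by $4$.

So the pair of $\pi_1^\ell(X)$ has no $\Q$-form. This is the first assertion. The second
follows, since the pair of the pro-$\ell$ completion of a finitely generated group has one.
\end{proof}

\section{Relation to earlier work}
\label{sec:earlier}

Serre \cite{serre} found the first conjugate varieties with non-isomorphic fundamental groups.
His groups are virtually abelian. Bauer, Catanese and Grunewald \cite{bcg} and Gonz\'alez-Diez
and Jaikin-Zapirain \cite{gj} use surfaces isogenous to a product, whose fundamental groups are
all commensurable to a product of two surface groups. Milne and Suh \cite{milne-suh} use Shimura
varieties. Since non-uniform lattices of higher rank are quasi-isometrically rigid, their method
should also give conjugates whose groups are not quasi-isometric. Such lattices have finite
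abelianization, however, and therefore trivial Malcev completion. In the opposite direction,
Suciu \cite{suciu} has shown that the profinite completion of a K\"ahler group determines its
degree one cohomology jump loci up to isogeny. Theorem~\ref{thm:conjugate} shows that it does
not determine the cup product on $H^1$ with real coefficients, or even its kernel.

The closest result is that of Charles \cite{charles}. Following Voisin \cite{voisin}, he records
endomorphisms of an abelian variety in a cohomology ring by blowing up their graphs. He then
compares the orientation given by complex multiplication with the one given by a polarization.
The subspaces $\ker f_i$ and the form $Q_\tau$ above are versions of these two devices. Simply
connected examples were later given by Schreieder \cite{schreieder}. Blowing up does not change
the fundamental group, so the data have to be recorded differently here. The idea of producing
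nilpotent projective groups as fundamental groups of linear sections of torus bundles over
abelian varieties is due to Campana \cite{campana} and to Carlson and Toledo
\cite{carlson-toledo}. What we add is a bundle from whose fundamental group the endomorphisms
can be recovered.

The use of a supersingular curve in Theorem~\ref{thm:char_p} is Serre's argument that there is no
Weil cohomology with rational coefficients in characteristic $p$. Esnault, Srinivas and Stix
\cite{ess} used a related rationality obstruction to show that the \'etale fundamental group of a
smooth projective variety need not have a finitely generated discrete model that is compatible
with the prime-to-$p$ completions of all of its open subgroups. Theorem~\ref{thm:char_p} needs no
open subgroups, and only one prime and one nilpotent quotient. Hu and Zhang \cite{hu-zhang}
constructed a simply connected variety whose $\ell$-adic cohomology ring has no $\Q$-form, and Hu
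and Wang \cite{hu-wang} deduced that its $\ell$-adic homotopy type is not that of a finite
complex. Theorem~\ref{thm:char_p} shows that the same failure occurs in the fundamental group.

\appendix

\section{Direct sums of pairs}

The following is a special case of the Krull--Schmidt theorem for Lie algebras. We include the
short proof.

\begin{proposition}
\label{prop:cancel}
Suppose that $(H,\Omega)$ and $(H',\Omega')$ are non-degenerate pairs and that $m\ge1$. If
$(H,\Omega)^{\oplus m}\cong(H',\Omega')^{\oplus m}$, then $(H,\Omega)\cong(H',\Omega')$.
\end{proposition}

\begin{proof}
It suffices to show that a non-degenerate pair $(H,\Omega)$ has a unique decomposition into
indecomposable pairs, for one can then compare multiplicities.

The bracket $H\times H\to\Omega^\ast$ has zero radical, and its values span $\Omega^\ast$. Let
$C$ be the algebra of all $(e,\bar e)\in\End H\times\End\Omega^\ast$ that satisfy
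$$
[ex,y]=[x,ey]=\bar e[x,y]\quad\text{for all }x,y\in H.
$$
Each of $e$ and $\bar e$ determines the other. If $(e,\bar e)$ and $(f,\bar f)$ are in $C$, then
$$
\bar e\bar f[x,y]=[fx,ey]=\bar f\bar e[x,y].
$$
So $C$ is commutative. The projections of a direct sum decomposition of the pair are orthogonal
idempotents of $C$ with sum $1$. Conversely, an idempotent $e$ of $C$ satisfies $[eH,(1-e)H]=0$
and splits $\Omega^\ast$ compatibly, so it decomposes the pair. Decompositions into
indecomposables thus correspond to expressions of $1$ as a sum of orthogonal primitive
idempotents. A finite dimensional commutative algebra has exactly one such expression.
\end{proof}

\end{document}
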